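\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{microtype}
\usepackage{mathpartir}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{prob}[thm]{Problem}
\newtheorem{constrInternal}[thm]{Construction}
\newenvironment{construction}[1]
      {\begin{constrInternal}[{for Problem~\ref{#1}}]}
      {\qed\end{constrInternal}}

\newcommand{\op}{\mathsf{op}}
\newcommand{\core}{\mathsf{core}}
\newcommand{\homt}{\mathsf{hom}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Cat}{{\mathcal{C}at}}
\newcommand{\type}{\ \mathsf{type}}
\newcommand{\eps}{\varepsilon}

\title[A short construction of the category model]{A short construction of the category model of homomorphism types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

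\begin{abstract}
In this paper, we give a short proof of North's theorem that her directed type theory can be interpreted in $\Cat$, with each homomorphism type interpreted by a set of morphisms.

The two elimination rules are treated together. The unit laws of a category make reflexivity left adjoint to a projection, and the eliminator comes from whiskering the counit with the type into which we eliminate. It is a term by construction, and its computation rule and stability under substitution take one line each.

We end by applying the same argument to groupoid cores and to a two-sided eliminator.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In the groupoid model of Hofmann and Streicher \cite{HS98}, a type is a family of groupoids and a proof of an identity is an isomorphism. North \cite{Nor18} found a version of this picture in which morphisms need not be invertible. She extended Martin-L\"of type theory by opposite types, cores, and a homomorphism type with one eliminator for each endpoint. Her main result is that these rules can be interpreted in the category $\Cat$ of small categories in such a way that $\homt_\C(a,b)$ is the set of morphisms from $a$ to $b$.

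The central part of such an interpretation is the eliminator. It must extend a term $d$ along a reflexivity map $r\colon\Delta\to E$ to a term of an arbitrary type $D$ over $E$, where the context $E$ is a fourfold Grothendieck construction. The direct method is to write down the extension and then to calculate, in $E$ and in the fibres of $D$, that it is a term.

In this paper, we avoid that calculation. There is a projection $q\colon E\to\Delta$ with $qr=1$, and all we need to know about it is that it induces bijections
\[ E(ry,x)\cong\Delta(y,qx). \]
For the right eliminator this is the law $b\circ 1=b$, and for the left eliminator it is the law $1\circ a=a$. If $\eps\colon rq\Rightarrow 1$ is the counit of this adjunction, then the eliminator is
\[ e(d)=D\eps\cdot d[q]. \]
That is, we substitute along $q$ and then apply the natural transformation $D\eps$. Both operations are present before any type former is interpreted, and both take terms to terms.

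\subsection{Previous work}

The model is that of \cite{Nor18}, and on objects our eliminator is given by North's formula, which adapts the one in \cite{HS98}. Her proof obtains formation and introduction by pasting a lax transformation and a modification, verifies the right eliminator by a calculation in $E$, and deduces the left one by duality. We need none of these steps. There is also a difference in scope. The arXiv version of \cite{Nor18}, to which we refer throughout, defines terms as sections but then identifies these with strict natural transformations. Not every section is strict (Example~\ref{constant}). Like the later accounts \cite{NA25,Neu25,CN26}, we allow all sections, and we recover the strict statements in Proposition~\ref{strict}.

Neumann and Altenkirch \cite{NA25} present the model as a category with families, with the formula for $\homt$ that we use below. They explain the eliminator by means of the morphisms out of the identity in a coslice category. Their rule is one-sided and requires the ambient context to be a groupoid. Neumann \cite{Neu25} gives a two-sided rule, again over a groupoid, and without the parameter $\Theta$ of North's rules. Chu and North \cite{CN26} extend the model in order to interpret a different eliminator.

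The principle behind our Lemma~\ref{key} is known. Van den Berg and Garner \cite{BG12} obtain identity elimination by transport along a strong deformation retraction. The lifting of split reflections against split fibrations, which is dual to the lifting used here, is described by Bourke \cite{Bou23}. Algebraic weak factorization systems are used to model identity types in \cite{GL23,WB24}, where strict stability comes from splitting a comprehension category. The action of a transformation between substitutions on terms is the $\mathsf{map}$ operation of Licata and Harper \cite{LH11}.

Our contribution is the reduction of both of North's eliminators, in arbitrary contexts and with $\Theta$, to that action and the bijection above. It requires no cocartesian lifts, factorization system, Frobenius property or splitting theorem, and the proof uses no result from the papers just mentioned.

\subsection{Organization}

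Section~\ref{sec:syntax} recalls the rules. The theorem is stated in Section~\ref{sec:semantics} and proved in Sections~\ref{sec:comp}--\ref{sec:elim}. Sections~\ref{sec:strict} and~\ref{sec:htpy} recover further properties of the model from the same formula, and Section~\ref{sec:variations} treats two variations.

\section{The syntax}
\label{sec:syntax}

The theory of \cite[\S2]{Nor18} consists of the general rules of dependent type theory (contexts, variables, substitution and judgemental equality) and the rules below. First come cores and opposites.
\begin{mathpar}
\inferrule{\Gamma\vdash T\type}{\Gamma\vdash T^\core\type}
\and
\inferrule{\Gamma\vdash T\type}{\Gamma\vdash T^\op\type}
\and
\inferrule{\Gamma\vdash t:T^\core}{\Gamma\vdash it:T}
\and
\inferrule{\Gamma\vdash t:T^\core}{\Gamma\vdash i^\op t:T^\op}
\end{mathpar}
Next come $\homt$ formation and introduction.
\begin{mathpar}
\inferrule{\Gamma\vdash s:T^\op \\ \Gamma\vdash t:T}{\Gamma\vdash\homt_T(s,t)\type}
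\and
\inferrule{\Gamma\vdash t:T^\core}{\Gamma\vdash 1_t:\homt_T(i^\op t,it)}
\end{mathpar}

For the remaining rules, suppose that $\Gamma\vdash T\type$ and $\Gamma,u:T^\core\vdash\Theta(u)\type$. We name three contexts,
\begin{align*}
\Delta &:= \Gamma,\ u:T^\core,\ \theta:\Theta(u),\\
E_R &:= \Gamma,\ s:T^\core,\ t:T,\ f:\homt_T(i^\op s,t),\ \theta:\Theta(s),\\
E_L &:= \Gamma,\ s:T^\op,\ t:T^\core,\ f:\homt_T(s,it),\ \theta:\Theta(t),
\end{align*}
and, for $X\in\{R,L\}$, substitutions $r_X\colon\Delta\to E_X$ and $q_X\colon E_X\to\Delta$ over $\Gamma$:
\begin{align*}
r_R(u,\theta)&:=(u,iu,1_u,\theta), & q_R(s,t,f,\theta)&:=(s,\theta),\\
r_L(u,\theta)&:=(i^\op u,u,1_u,\theta), & q_L(s,t,f,\theta)&:=(t,\theta).
\end{align*}
Note that $q_Xr_X=1$. In this notation, the right ($X=R$) and left ($X=L$) elimination and computation rules read as follows.
\begin{mathpar}
\inferrule{E_X\vdash D\type \\ \Delta\vdash d:D[r_X]}{E_X\vdash e_X(d):D}
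\and
\inferrule{E_X\vdash D\type \\ \Delta\vdash d:D[r_X]}{\Delta\vdash e_X(d)[r_X]\equiv d:D[r_X]}
\end{mathpar}

\section{The semantics in \texorpdfstring{$\Cat$}{Cat}}
\label{sec:semantics}

We regard sets as discrete categories, and we use the same symbol for a piece of syntax and for its interpretation. Throughout, $\phi\colon\gamma\to\gamma'$ and $\psi\colon\gamma'\to\gamma''$ denote morphisms of a context.

An \emph{interpretation} consists of a split comprehension category \cite{Jac93}, which accounts for the general rules, and an operation for each further type or term former, subject to the computation rules. We require each operation to be \emph{stable}, that is, to commute strictly with substitution along every $\Gamma'\to\Gamma$.

\begin{thm}[North]\label{main}
The theory of Section~\ref{sec:syntax} has an interpretation in which contexts are small categories, types over $\Gamma$ are functors $\Gamma\to\Cat$, context extension is the Grothendieck construction, and terms are sections of its projection. The value of $\homt_T(s,t)$ at $\gamma$ is the set of morphisms $s_\gamma\to t_\gamma$ in $T\gamma$, and $1_t$ picks out the identities. In particular, in the empty context $\homt_\C(a,b)$ is the set $\C(a,b)$.
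\end{thm}

\subsection{The comprehension category}
\label{sec:comp}

The Grothendieck construction $\Gamma.T$ of a functor $T\colon\Gamma\to\Cat$ has as objects the pairs $(\gamma,x)$ with $x\in T\gamma$. A morphism $(\gamma,x)\to(\gamma',x')$ is a pair $(\phi,g)$ with $g\colon T\phi(x)\to x'$, and composition is given by
\[ (\psi,h)\circ(\phi,g)=(\psi\phi,\ h\circ T\psi(g)). \]
We write $\pi\colon\Gamma.T\to\Gamma$ for the projection.

A split comprehension category over $\Cat$ is a split fibration over $\Cat$ together with a functor $\chi$ from its total category to the arrow category of $\Cat$. The composite of $\chi$ with the codomain functor must be the given fibration, and $\chi$ must send cartesian morphisms to pullback squares.

\begin{prob}\label{compcat}
To organize the projections $\pi\colon\Gamma.T\to\Gamma$ into a split comprehension category.
\end{prob}

\begin{construction}{compcat}
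Take the split fibration whose fibre over $\Gamma$ is the functor category $[\Gamma,\Cat]$, with reindexing by precomposition. A morphism $(\Gamma',T')\to(\Gamma,T)$ of its total category is a functor $F\colon\Gamma'\to\Gamma$ with a natural transformation $\tau\colon T'\Rightarrow TF$. It is cartesian exactly when $\tau$ is invertible. By the naturality of $\tau$, the assignments
\[ (\gamma,x)\mapsto(F\gamma,\tau_\gamma x),\qquad(\phi,g)\mapsto(F\phi,\tau_{\gamma'}g) \]
define a functor $F.\tau\colon\Gamma'.T'\to\Gamma.T$ over $F$, functorially in $(F,\tau)$. Let $\chi(\Gamma,T)$ be $\pi$, and let $\chi(F,\tau)$ be the square formed by $F.\tau$ and $F$.

If $\tau$ is invertible, then $F.\tau$ maps the objects over $\gamma$ bijectively to those over $F\gamma$, and the morphisms over $\phi$ bijectively to those over $F\phi$. So the square is a pullback.
\end{construction}

The empty context is the terminal category. A \emph{term} $t$ of $T$ is a section of $\pi$. It thus consists of objects $t_\gamma\in T\gamma$ and morphisms $t_\phi\colon T\phi(t_\gamma)\to t_{\gamma'}$ such that
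\begin{equation}\label{eq:term}
t_{1_\gamma}=1,\qquad t_{\psi\phi}=t_\psi\circ T\psi(t_\phi).
\end{equation}
We call $t$ \emph{strict} if every $t_\phi$ is an identity. When $T$ is set-valued, every term is strict and is just a family of elements with $T\phi(t_\gamma)=t_{\gamma'}$.

By the pullback property, functors $\Gamma'\to\Gamma.T$ correspond to pairs $\langle F,t\rangle$ of a functor $F\colon\Gamma'\to\Gamma$ and a term $t$ of $TF$. The identity of $\Gamma.T$ is $\langle\pi,v\rangle$, where the \emph{variable} $v$ has components $v_{(\gamma,x)}=x$ and $v_{(\phi,g)}=g$.

\begin{example}\label{constant}
If $T$ is constant at $\C$, its terms are the functors $\Gamma\to\C$, and the strict ones are those that send every morphism to an identity. So the variable $x:\C\vdash x:\C$ is strict only if $\C$ is discrete.
\end{example}

The comprehension category provides two operations on a term $t$ of $T$. Pulling back along $F\colon\Gamma'\to\Gamma$ gives a term $t[F]$ of $TF$. For $\tau\colon T\Rightarrow S$, composing with $1_\Gamma.\tau$ gives a term $\tau\cdot t$ of $S$. Their components are
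\[
t[F]_\gamma=t_{F\gamma},\quad t[F]_\phi=t_{F\phi},\qquad
(\tau\cdot t)_\gamma=\tau_\gamma(t_\gamma),\quad(\tau\cdot t)_\phi=\tau_{\gamma'}(t_\phi).
\]
From these we read off that both operations respect identities and composition, and that
\begin{equation}\label{eq:interchange}
(\tau\cdot t)[F]=\tau F\cdot t[F].
\end{equation}

\subsection{\textsf{core} and \textsf{op}}

\begin{prob}\label{coreop}
To define stably the types $T^\core$ and $T^\op$ and, for a term $t$ of $T^\core$, the terms $it$ of $T$ and $i^\op t$ of $T^\op$.
\end{prob}

\begin{construction}{coreop}
For a category $\C$, let $\C^\core$ be its set of objects and $\C^\op$ its opposite. These are endofunctors of $\Cat$, and we compose them with $T$ to get $T^\core$ and $T^\op$. The identity-on-objects functors $\C^\core\to\C$ and $\C^\core\to\C^\op$ are natural in $\C$, so they give transformations $i\colon T^\core\Rightarrow T$ and $i^\op\colon T^\core\Rightarrow T^\op$. Put $it:=i\cdot t$ and $i^\op t:=i^\op\cdot t$. Stability follows from the associativity of composition and \eqref{eq:interchange}.
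\end{construction}

\subsection{\textsf{hom} formation}

\begin{prob}\label{formation}
To define stably, for terms $s$ of $T^\op$ and $t$ of $T$, a type $\homt_T(s,t)$ whose value at $\gamma$ is the set of morphisms $s_\gamma\to t_\gamma$ in $T\gamma$.
\end{prob}

\begin{construction}{formation}
Read $s_\phi$ as a morphism $s_{\gamma'}\to T\phi(s_\gamma)$ of $T\gamma'$, and let $\phi$ act on $f\colon s_\gamma\to t_\gamma$ by
\begin{equation}\label{eq:hom}
\phi_*f:=t_\phi\circ T\phi(f)\circ s_\phi.
\end{equation}
By \eqref{eq:term} for $s$ and $t$, identities act trivially and
\[
\psi_*\phi_*f
=t_\psi\circ T\psi(t_\phi)\circ T(\psi\phi)(f)\circ T\psi(s_\phi)\circ s_\psi
=(\psi\phi)_*f.
\]
The values of this functor at $\gamma$ and $\phi$ depend only on those of $T$, $s$ and $t$ there, so it is stable.
\end{construction}

\subsection{\textsf{hom} introduction}

\begin{prob}\label{introduction}
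To define stably, for a term $t$ of $T^\core$, a term $1_t$ of $\homt_T(i^\op t,it)$.
\end{prob}

\begin{construction}{introduction}
Since $T^\core$ is set-valued, $t_\phi$ is an identity. So \eqref{eq:hom} reduces to $\phi_*f=T\phi(f)$, which preserves identity morphisms. Hence $(1_t)_\gamma:=1_{t_\gamma}$ is a term. It is stable because it is defined pointwise.
\end{construction}

\subsection{Right and left \textsf{hom} elimination and computation}
\label{sec:elim}

Fix $T\colon\Gamma\to\Cat$, $\Theta\colon\Gamma.T^\core\to\Cat$ and $X\in\{R,L\}$. The constructions so far interpret the contexts $\Delta$ and $E=E_X$ of Section~\ref{sec:syntax} as categories, and the substitutions $r=r_X$ and $q=q_X$ as functors with $qr=1$.

\begin{prob}\label{elim}
To define stably, for a type $D\colon E\to\Cat$ and a term $d$ of $Dr$, a term $e(d)$ of $D$ such that $e(d)[r]=d$.
\end{prob}

\begin{example}
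Let $\Gamma$ and $\Theta$ be trivial, so that $T$ is a category $\C$. Then $\Delta$ is the set of objects $u$ of $\C$. The category $E_R$ is the disjoint union of the coslices $u/\C$, and $E_L$ is the disjoint union of the categories $(\C/u)^\op$. In both cases $r$ picks out the initial object $1_u$ of each summand.
\end{example}

\begin{construction}{elim}
An object of $E$ is a tuple $x=(\gamma,s,t,f,\theta)$ with $f\colon s\to t$ in $T\gamma$. By \eqref{eq:hom} and the discreteness of $\homt$, a morphism $x\to x'$ consists of its image $qx\to qx'$ in $\Delta$, lying over $\phi$ say, and one further component, which belongs to the endpoint that $q$ forgets:
\begin{align*}
b&\colon T\phi(t)\to t' &&\text{with}\quad f'=b\circ T\phi(f) &&\text{if }X=R,\\
a&\colon s'\to T\phi(s) &&\text{with}\quad f'=T\phi(f)\circ a &&\text{if }X=L.
\end{align*}
Here the morphism of $\Delta$ guarantees that $s'=T\phi(s)$ in the first case and that $t'=T\phi(t)$ in the second.

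If $x=ry$, then $s=t$ and $f$ is the identity. So there is exactly one choice for the further component, namely $f'$. Thus $q\colon E(ry,x')\to\Delta(y,qx')$ is a bijection, and Lemma~\ref{key}(a) below provides $e(d)$ with $e(d)[r]=d$.

For stability, let $\Delta'$ and $E'$ be the contexts obtained by substituting along $F\colon\Gamma'\to\Gamma$. The induced functors $F_\Delta\colon\Delta'\to\Delta$ and $F_E\colon E'\to E$ apply $F$ to the first coordinate and leave the others unchanged. They therefore commute with $r$ and $q$, and Lemma~\ref{key}(b) is the required equation.
\end{construction}

\begin{lemma}\label{key}
Let $r\colon\Delta\to E$ and $q\colon E\to\Delta$ be functors such that $qr=1$ and every map $q\colon E(ry,x)\to\Delta(y,qx)$ is a bijection. Let $\eps_x\colon rqx\to x$ be the morphism with $q\eps_x=1$.
\begin{enumerate}
\item[(a)] The $\eps_x$ form a natural transformation with $\eps r=1$. For every $D\colon E\to\Cat$ and every term $d$ of $Dr$, the term
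\[ e(d):=D\eps\cdot d[q] \]
of $D$ satisfies $e(d)[r]=d$.
\item[(b)] Let $r'\colon\Delta'\to E'$ and $q'\colon E'\to\Delta'$ be another such pair, with associated $\eps'$ and $e'$. If functors $F_E$ and $F_\Delta$ satisfy $F_Er'=rF_\Delta$ and $qF_E=F_\Delta q'$, then $e(d)[F_E]=e'(d[F_\Delta])$ as terms of $DF_E$.
\end{enumerate}
\end{lemma}

\begin{proof}
For every morphism $m\colon x\to x'$ of $E$ and all objects $y\in\Delta$ and $z\in E'$, we have
\[
m\circ\eps_x=\eps_{x'}\circ rqm,\qquad \eps_{ry}=1_{ry},\qquad \eps_{F_Ez}=F_E\eps'_z.
\]
Indeed, the two sides of each equation are parallel morphisms out of an object in the image of $r$, and $q$ sends both to the same morphism: $qm$, $1_y$ and $1_{qF_Ez}$, respectively. So $\eps$ is natural, and hence so is $D\eps\colon Drq\Rightarrow D$. Now \eqref{eq:interchange} gives
\[ e(d)[r]=D\eps r\cdot d[qr]=d \]
and
\[ e(d)[F_E]=D\eps F_E\cdot d[qF_E]=DF_E\eps'\cdot d[F_\Delta][q']=e'(d[F_\Delta]).\qedhere \]
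\end{proof}

This completes the proof of Theorem~\ref{main}.

\subsection{Strict terms and functoriality}
\label{sec:strict}

The problems in \cite[\S3]{Nor18} are posed for strict terms and ask for functorial solutions. Stability is functoriality for the morphisms $(F,1)$ of the comprehension category. We record that our constructions also preserve strictness and respect the morphisms $(1,\tau)$. Every morphism is a composite of these two kinds.

\begin{prop}\label{strict}
The interpretation has the following properties.
\begin{enumerate}
\item[(a)] The terms $it$, $i^\op t$ and $1_t$ are strict, and $e(d)$ is strict whenever $d$ is.
\item[(b)] A transformation $\tau\colon T'\Rightarrow T$ functorially induces transformations $\tau^\core$ and $\tau^\op$ that commute with $i$ and $i^\op$, and transformations
\[ \homt_{T'}(s,t)\Rightarrow\homt_T(\tau^\op\cdot s,\tau\cdot t) \]
that preserve identity morphisms.
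\item[(c)] Given also $\sigma\colon\Theta'\Rightarrow\Theta\circ(1_\Gamma.\tau^\core)$, the induced functors $F_\Delta\colon\Delta'\to\Delta$ and $F_E\colon E'\to E$ satisfy $e(d)[F_E]=e'(d[F_\Delta])$.
\item[(d)] For $\delta\colon D\Rightarrow D'$, we have $\delta\cdot e(d)=e(\delta r\cdot d)$.
\end{enumerate}
\end{prop}

\begin{proof}
For (a), terms of set-valued types are strict, and both operations on terms preserve strictness.

For (b), the first claim holds because $\core$ and $\op$ are functors and $i$ and $i^\op$ are natural. The map on $\homt$ is $f\mapsto\tau_\gamma(f)$, and applying $\tau_{\gamma'}$ to \eqref{eq:hom} shows that it is natural.

For (c), the functors are obtained by iterating $\chi$, so they apply $\tau$ and $\sigma$ coordinatewise. They commute with $q$, and they commute with $r$ because each $\tau_\gamma$ preserves identities. So Lemma~\ref{key}(b) applies.

For (d), apply both sides of the naturality equation $\delta\circ D\eps=D'\eps\circ\delta rq$ to $d[q]$ and use \eqref{eq:interchange}.
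\end{proof}

\subsection{The homotopy theory}
\label{sec:htpy}

For a functor $P\colon A\to B$, let $P/B$ be the comma category of pairs $(a,Pa\to b)$. It has projections $p_0$ to $A$ and $p_1$ to $B$, and a canonical transformation $\lambda\colon Pp_0\Rightarrow p_1$. Setting $\ell(a):=(a,1_{Pa})$ gives a factorization $P=p_1\ell$.

North \cite[\S3.8]{Nor18} relates her model to the weak factorization system $(\mathcal L^\to,\mathcal R^\to)$ with this factorization. Explicitly, $P\in\mathcal L^\to$ when there is a functor $h\colon B\to P/B$ with $hP=\ell$ and $p_1h=1$, and $P\in\mathcal R^\to$ when there is a functor $k\colon P/B\to A$ with $k\ell=1$ and $Pk=p_1$. She shows that projections are right maps, and that $r_R$ is a left map when $\Gamma$ and $\Theta$ are trivial. We obtain these facts in general.

\begin{prop}
Every projection $\pi\colon\Gamma.T\to\Gamma$ is in $\mathcal R^\to$. For all $\Gamma$, $T$ and $\Theta$, the functors $r_R$ and $r_L$ are in $\mathcal L^\to$.
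\end{prop}

\begin{proof}
For $\pi$, take $k:=\langle p_1,\ T\lambda\cdot v[p_0]\rangle$, so that $\pi k=p_1$. Since $\lambda\ell=1$ and $p_0\ell=1$, equation \eqref{eq:interchange} gives $k\ell=\langle\pi,v\rangle=1$.

For $r$, take $h(x):=(qx,\eps_x)$ on objects and $h(m):=(qm,m)$ on morphisms. This is a section of $p_1$ because $\eps$ is natural, and $hr=\ell$ because $qr=1$ and $\eps r=1$.
\end{proof}

\section{Variations}
\label{sec:variations}

Lemma~\ref{key} makes no mention of homomorphism types. To change the elimination rule, we only have to check the bijection again.

\subsection{Groupoid cores}

In \cite{NA25,Neu25}, the core of $\C$ is the groupoid of its isomorphisms. Then $i$ is the inclusion and $i^\op$ sends an isomorphism to its inverse. Theorem~\ref{main} holds with this choice as well, and only two lines of the proof change.

In the introduction rule, \eqref{eq:hom} now sends the identity to $t_\phi\circ1\circ t_\phi^{-1}$, which is again the identity. In the elimination rules, a morphism of $\Delta$ now includes an isomorphism $c\colon T\phi(u)\to u'$, and the equations for the further component become
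\[ f'=b\circ T\phi(f)\circ c^{-1},\qquad f'=c\circ T\phi(f)\circ a. \]
When $f$ is an identity, these have the unique solutions $b=f'\circ c$ and $a=c^{-1}\circ f'$.

\subsection{A two-sided eliminator}

Neumann's rule \cite{Neu25} contracts a homomorphism into $u$ and a homomorphism out of $u$ simultaneously. Allowing an arbitrary $\Gamma$ and a parameter $\Theta$, its context is
\[ E:=\Delta,\ s:T^\op,\ t:T,\ f:\homt_T(s,iu),\ g:\homt_T(i^\op u,t). \]
Here $q$ is the projection to $\Delta$, and $r$ sets $(s,t,f,g)$ to $(i^\op u,iu,1_u,1_u)$. A morphism of $E$ is a morphism of $\Delta$ with two further components $a$ and $b$ such that
\[ f'=c\circ T\phi(f)\circ a,\qquad g'=b\circ T\phi(g)\circ c^{-1}, \]
where $c$ is an identity if cores are discrete. When $f$ and $g$ are identities, each equation has a unique solution. So Lemma~\ref{key} interprets this eliminator and its computation rule too, stably and for either choice of core.

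\begin{thebibliography}{Nor18}

\bibitem[BG12]{BG12}
B.~van den Berg and R.~Garner.
Topological and simplicial models of identity types.
\emph{ACM Trans. Comput. Log.} 13, 2012. arXiv:1007.4638.

\bibitem[Bou23]{Bou23}
J.~Bourke.
An orthogonal approach to algebraic weak factorisation systems.
\emph{J. Pure Appl. Algebra} 227, 2023. arXiv:2204.09584.

\bibitem[CN26]{CN26}
F.~Chu and P.~R. North.
Directed type theory, with a twist.
arXiv:2602.17480, 2026.

\bibitem[GL23]{GL23}
N.~Gambino and M.~F. Larrea.
Models of Martin-L\"of type theory from algebraic weak factorisation systems.
\emph{J. Symb. Log.} 88, 2023. arXiv:1906.01491.

\bibitem[HS98]{HS98}
M.~Hofmann and T.~Streicher.
The groupoid interpretation of type theory.
In \emph{Twenty-five years of constructive type theory}, Oxford Logic Guides 36, pages 83--111, 1998.

\bibitem[Jac93]{Jac93}
B.~Jacobs.
Comprehension categories and the semantics of type dependency.
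\emph{Theoret. Comput. Sci.} 107:169--207, 1993.

\bibitem[LH11]{LH11}
D.~R. Licata and R.~Harper.
2-dimensional directed type theory.
\emph{Electron. Notes Theor. Comput. Sci.} 276:263--289, 2011.

\bibitem[NA25]{NA25}
J.~Neumann and T.~Altenkirch.
Synthetic 1-categories in directed type theory.
In \emph{TYPES 2024}, LIPIcs 336, pages 7:1--7:23, 2025. arXiv:2410.19520.

\bibitem[Neu25]{Neu25}
J.~Neumann.
A judgmental construction of directed type theory.
arXiv:2510.17494, 2025.

\bibitem[Nor18]{Nor18}
P.~R. North.
Towards a directed homotopy type theory.
arXiv:1807.10566, 2018. Published in \emph{Electron. Notes Theor. Comput. Sci.} 347:223--239, 2019.

\bibitem[WB24]{WB24}
W.~van Woerkom and B.~van den Berg.
The Frobenius equivalence and Beck--Chevalley condition for algebraic weak factorisation systems.
arXiv:2404.15443, 2024.

\end{thebibliography}

\end{document}
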